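\documentclass{amsart}

\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\dr}{\partial_r}
\newcommand{\da}{\partial_a}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title[Axisymmetric Hydrostatic Euler Equations]{Well-posedness of the Axisymmetric Hydrostatic Euler Equations: a Short Proof by Frozen Velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Strain and Wong proved that the axisymmetric hydrostatic Euler equations are locally well-posed in Sobolev spaces of order $s\ge4$ under a sign condition. We give a short and self-contained proof of their theorem. The solution is obtained from one explicit sequence, formed by composing the smoothed initial vorticity with flows of steady vector fields, so that no auxiliary nonlinear PDE has to be solved. A single weighted inequality yields both the bounds on this sequence and the stability estimate. The proof also covers $s=3$.
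\end{abstract}

\setcounter{tocdepth}{2}
\maketitle
\tableofcontents

\section{Introduction}\label{s:Intro}

When an ideal fluid is confined to a long and thin channel or pipe, its pressure is, to leading order, constant on each cross-section. The resulting model is the system of hydrostatic Euler equations \cite{Lio96}. In two dimensions it is locally solvable for analytic data \cite{KTVZ11}, but ill-posed in Sobolev spaces in general \cite{Ren09,HN16}. Convex velocity profiles behave better. Brenier \cite{Bre99} constructed solutions for such profiles when their slopes are constant along the walls, and Masmoudi and Wong \cite{MW12} removed this restriction and proved well-posedness for vorticity in $H^s$, $s\ge4$. A stochastic version is treated in \cite{HL23}. For axisymmetric flow in a pipe, Strain and Wong \cite{SW16} derived the corresponding model, found the sign condition that replaces convexity, and proved well-posedness for $s\ge4$. They also justified the hydrostatic limit and exhibited blowup.

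This paper concerns the main theorem of \cite{SW16}, that on well-posedness. We have three goals:
\begin{enumerate}[(i)]
\item to reduce all the energy estimates to one inequality (see Lemma \ref{lem:Weighted});
\item to construct the solution from an explicit sequence (see Section \ref{s:Existence});
\item to recover in this way every assertion of the theorem, for all integers $s\ge3$ (see Theorem \ref{thm:Main}).
\end{enumerate}

The obstacle is that the radial velocity has one horizontal derivative fewer than the vorticity $w$. Masmoudi and Wong overcame this loss by using the reciprocal of the transverse derivative of $w$ as a weight in the energy, after which the worst term integrates to zero. We take this weight and this cancelation from \cite{MW12}, and the variables of Subsection \ref{ss:Vorticity} from \cite{SW16}. Since the weight depends on the solution, it is not easy to approximate the equation without losing the estimate; the Galerkin method, for example, destroys the cancelation \cite{HL23}. The constructions in \cite{SW16,HL23} therefore pass through a second nonlinear evolution equation, which needs its own existence theory. In \cite{HL23} this is a viscous system. In \cite[Subsection 4.1]{SW16} it is a system with truncated velocity. That system is solved by iterating linear problems, its solutions are continued to a common time, their convergence is deduced from an approximate version of the cancelation, and a further regularization argument gives continuity in $H^s$. The other construction in \cite{SW16} quotes the theorem of \cite{MW12}.

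The new observation here is that the cancelation tolerates a time lag, which makes the auxiliary equation unnecessary. We truncate the velocity at horizontal frequency $N$, freeze it for a time $N^{-2}$, let it carry $w$ along, and repeat. The result is smooth in space and defined for all times by construction. As $w$ is only rearranged, the weight still obeys an exact transport equation. The cancelation fails only through the change of $w$ during one step. This change is $O(N^{-2})$ in $H^{s-1}$, and the two missing derivatives cost $N^2$, so the error is bounded. Compactness then produces a solution.

Time stepping is of course as old as Euler's polygons. The closest schemes that we know are those of Ifrim and Tataru \cite{IT23}, where the same relation between step and frequency appears, and of \cite{IPTT23}. There the unknown itself is smoothed at each step, and the effect of the smoothing on the energy has to be controlled. No such step occurs here. For continuity in time we use the classical argument based on uniqueness and reversibility; see \cite[Chapter 3]{MB02}.

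Section \ref{s:Main} states the theorem. Section \ref{s:APriori} contains the weighted inequality and the proof of uniqueness and stability, and Section \ref{s:Existence} the proof of existence. Three elementary verifications are placed in Appendices \ref{app:Equivalence}--\ref{app:Axis}. In the last of them a direct formula replaces the appeal made in \cite{SW16} to the pole conditions of \cite{LW09}.

A word on notation: $\T=\R/\Z$, and $C$ is a constant that may change from line to line and depends at most on $s$. Any further dependence is shown by subscripts.

\section{Formulation and Main Result}\label{s:Main}

This section recalls the model and the function spaces of \cite{SW16}, and states the result.

The unknowns are a velocity $\vec u=u^x(t,x,r)e_x+u^r(t,x,r)e_r$ and a pressure $p(t,x)$, where $x\in\T$ and $0<r<1$. They satisfy
\begin{equation}\label{e:AHEE}
\left\{\begin{aligned}
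\dt u^x+u^x\dx u^x+u^r\dr u^x&=-\dx p,\\
\dx u^x+\tfrac1r\dr(ru^r)&=0,\\
u^r|_{r=1}&=0.
\end{aligned}\right.
\end{equation}
Let $L_r:=\frac1r\dr$. The space $H^s_L$ and its subset $H^s_{L,\sigma}$ are defined by
\begin{gather*}
\|w\|_{H^s_L}^2:=\sum_{i+j\le s}\int_\T\int_0^1|\dx^iL_r^jw|^2\,r\,dr\,dx,\\
H^s_{L,\sigma}:=\{w\in H^s_L:\ \sigma\le L_rw\le1/\sigma\}.
\end{gather*}
We say that $(\vec u,p)$ is a \emph{solution of class $(s,\sigma,\lambda)$} on $[0,T]$ if it solves \eqref{e:AHEE} classically and
\begin{equation}\label{e:Class}
w:=L_ru^x\in C([0,T];H^s_{L,\sigma})\cap C^1([0,T];H^{s-1}_L),\qquad\int_0^1u^x\,r\,dr\equiv\lambda.
\end{equation}
The lower bound $L_r^2u^x\ge\sigma$ contained in \eqref{e:Class} is the sign condition.

\begin{thm}[Well-posedness]\label{thm:Main}
Let $s\ge3$ be an integer, $\sigma>0$ and $\lambda\in\R$.
\begin{enumerate}[(i)]
\item (Existence) Suppose that $w_0:=L_ru^x_0\in H^s_{L,2\sigma}$ and $\int_0^1u_0^x\,r\,dr\equiv\lambda$. Then for some $T=T(s,\sigma,\|w_0\|_{H^s_L})>0$ there is a solution of class $(s,\sigma,\lambda)$ on $[0,T]$ with $u^x|_{t=0}=u_0^x$.
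\item (Stability and Uniqueness) Any two solutions of class $(s,\sigma,\lambda)$ on an interval $[0,T]$ satisfy, for each integer $s'\in[0,s)$,
\begin{equation}\label{e:Stability}
\|w_1-w_2\|_{C([0,T];H^{s'}_L)}\le C_{s,s',\sigma,T,M}\,\|(w_1-w_2)|_{t=0}\|_{L^2(rdrdx)}^{1-s'/s},
\end{equation}
where $M:=\max_{i=1,2}\sup_{[0,T]}\|w_i\|_{H^s_L}$. If their initial data agree, then $\vec u_1=\vec u_2$ and $p_1-p_2$ depends on $t$ only.
\item (Regularity) For a solution of class $(s,\sigma,\lambda)$, each $\vec u(t)$ is a $C^{s-2}$ vector field on the three-dimensional tube $\T\times\{y^2+z^2\le1\}$.
\end{enumerate}
\end{thm}

\begin{rem}
\hfil
\begin{enumerate}[(i)]
\item (Earlier Results) For $s\ge4$ this is \cite[Theorem 2.2]{SW16}, in the numbering of the arXiv version. Equation \eqref{e:Vorticity} below is also the vorticity equation of the planar problem, so the argument reproves the existence and uniqueness theorem of \cite{MW12} as well.
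\item (Plan of the Proof) Part (ii) is proved in Subsection \ref{ss:Comparison}, part (i) in Section \ref{s:Existence}, and part (iii) in Appendix \ref{app:Axis}.
\end{enumerate}
\end{rem}

\section{A Priori Estimates}\label{s:APriori}

In this section we reduce \eqref{e:AHEE} to a scalar equation, prove the weighted inequality, and apply it to the difference of two solutions.

\subsection{Vorticity Formulation}\label{ss:Vorticity}
Following \cite{SW16}, put
\[
a:=\tfrac12r^2,\qquad u:=u^x,\qquad v:=ru^r,\qquad\Omega:=\T\times(0,\tfrac12),\qquad\nabla:=(\dx,\da).
\]
Then $L_r=\da$ and $r\,dr=da$. Thus $H^k_L$ is the usual space $H^k=H^k(\Omega)$, whose norm we denote by $\|\cdot\|_k$, and $H^s_{L,\sigma}$ is the set $H^s_\sigma:=\{w\in H^s:\sigma\le\da w\le1/\sigma\}$. We shall use these textbook facts: $C^\infty(\Ob)$ is dense in $H^k$; $H^k$ is an algebra for $k\ge2$; the embeddings $H^{k+1}\subset H^k$ and $H^2\subset C(\Ob)$ are compact; and
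\begin{equation}\label{e:Interpolation}
\|f\|_j\le C_k\|f\|_0^{1-j/k}\|f\|_k^{j/k}\qquad(0\le j<k).
\end{equation}

The inverse of $-\da^2$ with Dirichlet conditions is
\[
\A f(x,a):=\int_0^{1/2}\big(\min\{a,a'\}-2aa'\big)f(x,a')\,da'.
\]
Define
\[
Uf:=-\da\A f,\qquad Vf:=\dx\A f,\qquad Bf:=(Uf,Vf).
\]
The field $Bf$ is divergence-free and tangent to $\partial\Omega$. Because $\A$ is symmetric and commutes with $\dx$, the operator $V$ is skew-symmetric:
\begin{equation}\label{e:Cancelation}
\int_\Omega f\,Vf=0\qquad\text{for all }f\in H^1.
\end{equation}
This is the cancelation of \cite{MW12}. Next, $\A$ and $\da\A$ have bounded kernels and commute with $\dx$, while $\da^2\A=-I$. Hence all three operators are bounded on every $H^k$. With the notation $\|f\|_{k,*}:=\|f\|_k+\|\da f\|_k$, this gives
\begin{equation}\label{e:BSobolev}
\|Uf\|_{k,*}\le C_k\|f\|_k,\qquad\|Bf\|_{k,*}\le C_k\|f\|_{k+1}.
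\end{equation}
The one-dimensional Sobolev embedding (see Appendix \ref{app:Inequalities}) yields
\begin{equation}\label{e:Anisotropic}
\|fg\|_0\le C\|f\|_{0,*}\|g\|_1,\qquad\|f\|_{C(\Ob)}\le C\|f\|_{1,*},
\end{equation}
and therefore
\begin{equation}\label{e:BUniform}
\|Uf\|_{C^k(\Ob)}\le C_k\|f\|_{k+1},\qquad\|Bf\|_{C^k(\Ob)}\le C_k\|f\|_{k+2}.
\end{equation}

By Lemma \ref{lem:Equivalence}, a solution of class $(s,\sigma,\lambda)$ is determined by $w$, up to a function of $t$ in the pressure, and \eqref{e:AHEE} is equivalent to $\dt w+2\lambda\dx w+Bw\cdot\nabla w=0$. Replacing $w$ by $w(t,x+2\lambda t,a)$ removes the middle term, and preserves the initial value, the spatial norms and the regularity in \eqref{e:Class}. So for parts (i) and (ii) of Theorem \ref{thm:Main} it suffices to study
\begin{equation}\label{e:Vorticity}
\dt w+Bw\cdot\nabla w=0.
\end{equation}
Until Subsection \ref{ss:Continuity} we work in the larger class
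\[
X^s_\sigma(T):=\Big\{w\in\mathrm{Lip}([0,T];H^{s-1}):\ w(t)\in H^s_\sigma\text{ for all }t,\ \sup_{[0,T]}\|w\|_s<\infty\Big\}.
\]

\subsection{A Weighted Energy Inequality}\label{ss:Weighted}
The next lemma is the only energy computation in the paper. It assumes no relation between $w$ and the field $b$ that transports it. We write $D_b:=\dt+b\cdot\nabla$.

\begin{lem}[Weighted Energy Inequality]\label{lem:Weighted}
Let $b$ be divergence-free and tangent to $\partial\Omega$, with $b,\nabla b\in L^\infty((0,T)\times\Omega)$, and let $w\in X^3_\sigma(T)$ satisfy $D_bw=0$. Let $f$ be Lipschitz on $[0,T]\times\Ob$, and let $\phi(t)\in L^2(\Omega)$ be orthogonal to $f(t)$. Then $\int_\Omega f^2/\da w$ is Lipschitz in $t$, and almost everywhere
\begin{equation}\label{e:Weighted}
\frac{d}{dt}\int_\Omega\frac{f^2}{\da w}\le\frac1{\sigma^2}\|\da b\cdot\nabla w\|_{L^\infty}\|f\|_0^2+\frac2\sigma\|f\|_0\,\|D_bf+\phi\,\da w\|_0.
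\end{equation}
\end{lem}

\begin{proof}
Differentiating $D_bw=0$ in $a$ gives
\begin{equation}\label{e:Slope}
D_b\,\da w=-\da b\cdot\nabla w.
\end{equation}
The function $F:=f^2/\da w$ lies in $\mathrm{Lip}([0,T];L^2)\cap L^\infty(0,T;H^1)$, and $\int_\Omega b\cdot\nabla F=0$ by the divergence theorem. Hence
\[
\frac d{dt}\int_\Omega F=\int_\Omega D_bF=\int_\Omega\frac{\da b\cdot\nabla w}{(\da w)^2}\,f^2+2\int_\Omega\frac{f}{\da w}\,(D_bf+\phi\,\da w),
\]
where we have added $2\int_\Omega f\phi=0$. Now use $\da w\ge\sigma$.
\end{proof}

To apply the lemma to derivatives of $w$, we single out the one bad term in the Leibniz formula.

\begin{lem}[Commutator]\label{lem:Commutator}
Let $s\ge3$, $|\alpha|\le s$ and $g,w\in C^\infty(\Ob)$. Put $\delta_\alpha:=1$ if $\partial^\alpha=\dx^s$, and $\delta_\alpha:=0$ otherwise. Then
\[
\big\|\partial^\alpha(Bg\cdot\nabla w)-Bg\cdot\nabla\partial^\alpha w-\delta_\alpha(V\dx^sg)\,\da w\big\|_0\le C\|g\|_s\|w\|_s.
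\]
\end{lem}

\begin{proof}
We must consider the products $\partial^\beta Bg\cdot\nabla\partial^{\alpha-\beta}w$ with $0\ne\beta\le\alpha$. If $|\beta|\le s-2$, the first factor is bounded pointwise by $C\|g\|_s$, by \eqref{e:BUniform}, and the second is bounded in $L^2$ by $C\|w\|_s$. If $|\beta|=s-1$, then \eqref{e:Anisotropic} and \eqref{e:BSobolev} bound the product in $L^2$ by $C\|Bg\|_{s-1,*}\|w\|_3\le C\|g\|_s\|w\|_3$. If $|\beta|=s$, then $\beta=\alpha$ and $\|\nabla w\|_{L^\infty}\le C\|w\|_3$. By \eqref{e:BSobolev}, both $\partial^\alpha Ug$ and $\partial^\alpha Vg$ are bounded in $L^2$ by $C\|g\|_s$, with the sole exception of $\dx^sVg=V\dx^sg$. That term has been subtracted.
\end{proof}

\subsection{$L^2$ Comparison, Uniqueness and Stability}\label{ss:Comparison}
Our first application of Lemma \ref{lem:Weighted} is to the difference of two solutions.

\begin{prop}[$L^2$ Comparison]\label{prop:Comparison}
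If $w_1,w_2\in X^3_\sigma(T)$ solve \eqref{e:Vorticity} and $\|w_i\|_3\le M$ on $[0,T]$, then
\[
\sup_{[0,T]}\|w_1-w_2\|_0\le C_{\sigma,T,M}\|w_1(0)-w_2(0)\|_0.
\]
\end{prop}

\begin{proof}
Let $f:=w_1-w_2$ and $b:=Bw_1$. The function $f$ is Lipschitz because $H^2\subset C(\Ob)$, and \eqref{e:BUniform} gives $\|b\|_{C^1}\le CM$ and $\|\da b\cdot\nabla w_1\|_{L^\infty}\le CM^2$. Subtracting the two equations, we find
\[
D_bf+(Vf)\,\da w_1=(Vf)\,\da f-(Uf)\,\dx w_2.
\]
By \eqref{e:Anisotropic}, \eqref{e:BSobolev} and \eqref{e:Interpolation}, the $L^2$ norm of the right side is at most
\[
C\|f\|_1\|f\|_2+CM\|f\|_0\le C\|f\|_0\|f\|_3+CM\|f\|_0\le CM\|f\|_0.
\]
By \eqref{e:Cancelation} we may apply Lemma \ref{lem:Weighted} with $w=w_1$ and $\phi=Vf$. It gives $\frac d{dt}\int_\Omega f^2/\da w_1\le C_{\sigma,M}\|f\|_0^2$. Since $\sigma\le\da w_1\le1/\sigma$, Gr\"onwall's inequality finishes the proof.
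\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}(ii)]
Estimate \eqref{e:Stability} follows from Proposition \ref{prop:Comparison} and from \eqref{e:Interpolation} with $j=s'$, $k=s$. Equal initial data thus give $w_1=w_2$, and the assertions on $\vec u$ and $p$ follow from Lemma \ref{lem:Equivalence}.
\end{proof}

\section{Existence}\label{s:Existence}

In this section we define the approximations and bound them, pass to the limit, and show that the limit is continuous in $H^s$. Throughout, $s\ge3$ and $w_0\in H^s_{2\sigma}$; this forces $\sigma\le\frac12$ and $w_0\ne0$. For $w\in H^s_\sigma$ we set
\[
E(w):=\sum_{|\alpha|\le s}\int_\Omega\frac{|\partial^\alpha w|^2}{\da w},\qquad\text{so that}\qquad\sigma\|w\|_s^2\le E(w)\le\frac1\sigma\|w\|_s^2.
\]

\subsection{Approximation via Frozen Velocities}\label{ss:Scheme}
Let $P_N$ be the orthogonal projection onto the Fourier modes $e^{2\pi ijx}$ with $|j|\le N$. It commutes with $\A$ and with derivatives, it does not increase any $H^k$ norm, and $\|\dx P_Nf\|_0\le2\pi N\|f\|_0$. Choose $w_{0,N}\in C^\infty(\Ob)$ converging to $w_0$ in $H^s$, with
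\[
\|w_{0,N}\|_s\le2\|w_0\|_s,\qquad\|\da w_{0,N}-\da w_0\|_{L^\infty}\le\sigma/4.
\]
Put $t_k:=k/N^2$ and $w_N(0):=w_{0,N}$. For $k=0,1,2,\dots$, let $\Phi^k_t$ be the flow of the steady field $BP_Nw_N(t_k)$, and define
\begin{equation}\label{e:Scheme}
w_N(t):=w_N(t_k)\circ\Phi^k_{t_k-t}\qquad\text{for }t_k\le t\le t_{k+1}.
\end{equation}
By induction, each of these fields is smooth on $\Ob$ and tangent to the boundary, so its flow consists of diffeomorphisms of $\Ob$. Hence $w_N$ is defined for all $t\ge0$ and is smooth on each slab $[t_k,t_{k+1}]\times\Ob$. It satisfies
\begin{equation}\label{e:SchemePDE}
\dt w_N+Bg_N\cdot\nabla w_N=0,\qquad g_N(t):=P_Nw_N(t_k)\quad\text{for }t_k\le t<t_{k+1}.
\end{equation}
Here and below, time derivatives at the points $t_k$ are taken from the right.

\begin{prop}[Uniform Bounds]\label{prop:Uniform}
Let $R:=(1+4\|w_0\|_s^2/\sigma^2)^{1/2}$. There is a constant $K=K(s,\sigma,R)>0$ such that, for all $N\ge1$ and $0\le t\le T:=\sigma/(2K)$,
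\begin{gather}
\|w_N(t)\|_s\le R,\qquad\sigma\le\da w_N(t)\le1/\sigma,\label{e:Bounds}\\
\|\dt w_N(t)\|_{s-1}\le K,\qquad E(w_N(t))\le E(w_{0,N})+Kt.\label{e:Rates}
\end{gather}
\end{prop}

\begin{proof}
Write $w=w_N$, $g=g_N$ and $b=Bg$. The bounds \eqref{e:Bounds} hold at $t=0$. Suppose that they hold on $[0,\tau]$. On that interval $\|g\|_s\le R$, so \eqref{e:SchemePDE}, \eqref{e:BSobolev}, \eqref{e:BUniform} and the algebra property of $H^{s-1}$ give
\begin{equation}\label{e:Low}
\|\dt w\|_{s-1}+\|\da b\cdot\nabla w\|_{L^\infty}\le CR^2.
\end{equation}
Consequently the error caused by freezing the velocity is bounded: for $t\le\tau$ with $t_k\le t<t_{k+1}$,
\begin{equation}\label{e:Lag}
\begin{aligned}
\|V\dx^s(g-P_Nw)(t)\|_0&\le C\|\dx^{s+1}P_N(w(t_k)-w(t))\|_0\\
&\le CN^2\|w(t_k)-w(t)\|_{s-1}\le CR^2.
\end{aligned}
\end{equation}

For $|\alpha|\le s$, take $f:=\partial^\alpha w$ and $\phi:=\delta_\alpha VP_Nf$. These are orthogonal, because $\int_\Omega f\,VP_Nf=\int_\Omega P_Nf\,VP_Nf=0$ by \eqref{e:Cancelation}. Applying $\partial^\alpha$ to \eqref{e:SchemePDE} and using Lemma \ref{lem:Commutator} and \eqref{e:Lag}, we get
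\[
\|D_bf+\phi\,\da w\|_0\le CR^2+\sigma^{-1}\|V\dx^s(g-P_Nw)\|_0\le C_\sigma R^2.
\]
We insert this and \eqref{e:Low} in Lemma \ref{lem:Weighted} and sum over $\alpha$. The result is $\frac d{dt}E(w)\le K$ for some $K=K(s,\sigma,R)$, which we take larger than the right side of \eqref{e:Low}. Thus \eqref{e:Rates} holds on $[0,\tau]$.

Now assume also that $\tau\le T=\sigma/(2K)$. Then
\[
\|w(\tau)\|_s^2\le\frac{E(w_{0,N})+K\tau}\sigma\le\frac{4\|w_0\|_s^2}{\sigma^2}+\frac12<R^2.
\]
By \eqref{e:Slope} and \eqref{e:Low}, $\da w$ changes by at most $K\tau\le\sigma/2$ along each trajectory of $b$, so
\[
\sigma<2\sigma-\frac{3\sigma}4\le\da w(\tau)\le\frac1{2\sigma}+\frac{3\sigma}4<\frac1\sigma.
\]
By continuity, \eqref{e:Bounds} persists beyond $\tau$. It therefore holds on all of $[0,T]$, and so does \eqref{e:Rates}.
\end{proof}

\subsection{Passage to the Limit}\label{ss:Limit}
We first record how $E$ behaves under weak convergence. Suppose that $f_n\in H^s_\sigma$ and $f_n\rightharpoonup f$ in $H^s$. Then $\da f_n\to\da f$ uniformly, by the compactness of $H^2\subset C(\Ob)$. Hence $f\in H^s_\sigma$, and the weight in $E(f_n)$ may be replaced by $1/\da f$ with an error $o(1)$. Expanding the square, we obtain
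\begin{equation}\label{e:WeakLimit}
E(f_n)=E(f)+\sum_{|\alpha|\le s}\int_\Omega\frac{|\partial^\alpha(f_n-f)|^2}{\da f}+o(1).
\end{equation}

\begin{prop}[Existence in $X^s_\sigma$]\label{prop:Existence}
With $T$ as in Proposition \ref{prop:Uniform}, equation \eqref{e:Vorticity} has a solution $w\in X^s_\sigma(T)$ such that $w(0)=w_0$ and $\|w(t)-w_0\|_s\to0$ as $t\to0^+$.
\end{prop}

\begin{proof}
By \eqref{e:Bounds}, \eqref{e:Rates} and the Arzel\`a--Ascoli theorem, a subsequence of $w_N$ converges in $C([0,T];H^{s-1})$ to a Lipschitz function $w$. For each $t$ we have $w_N(t)\rightharpoonup w(t)$ in $H^s$, so $w\in X^s_\sigma(T)$. Moreover,
\[
\|g_N(t)-w(t)\|_1\le KN^{-2}+\|w_N(t)-w(t)\|_1+\|P_Nw(t)-w(t)\|_1\longrightarrow0.
\]
Thus $Bg_N\to Bw$ and $\nabla w_N\to\nabla w$ in $L^2(\Omega)$ at each time, with uniform bounds. By dominated convergence, \eqref{e:SchemePDE} becomes \eqref{e:Vorticity} in the limit.

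Formula \eqref{e:WeakLimit} shows that $E(w_{0,N})\to E(w_0)$ and $E(w(t))\le\liminf E(w_N(t))$. Hence $E(w(t))\le E(w_0)+Kt$. Finally, $w(t)\rightharpoonup w_0$ in $H^s$ as $t\to0^+$, so \eqref{e:WeakLimit} gives $\sigma\|w(t)-w_0\|_s^2\le Kt+o(1)$.
\end{proof}

\subsection{Continuity in Time}\label{ss:Continuity}
Uniqueness and reversibility now carry the continuity at $t=0$ to all times.

\begin{proof}[Proof of Theorem \ref{thm:Main}(i)]
Let $w\in X^s_\sigma(T)$ be any solution of \eqref{e:Vorticity}, and let $0\le t_0<T$. Apply Proposition \ref{prop:Existence} to the datum $w(t_0)$, with $\sigma/2$ in place of $\sigma$. By Proposition \ref{prop:Comparison}, the solution so obtained equals $w(t_0+\cdot)$ for a short time. Hence $w$ is right-continuous in $H^s$. The function $w(T-t,-x,a)$ is also a solution in $X^s_\sigma(T)$, so $w$ is left-continuous too. Thus $w\in C([0,T];H^s_\sigma)$, and $\dt w=-Bw\cdot\nabla w$ belongs to $C([0,T];H^{s-1})$ by \eqref{e:BSobolev} and the algebra property.

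Take for $w$ the solution of Proposition \ref{prop:Existence}. Lemma \ref{lem:Equivalence}, applied to $w(t,x-2\lambda t,a)$, provides a solution of class $(s,\sigma,\lambda)$. Its initial horizontal velocity $2\lambda+Uw_0$ equals $u^x_0$, since both have $a$-derivative $w_0$ and $a$-integral $\lambda$.
\end{proof}

\appendix

\section{Equivalence of the Two Formulations}\label{app:Equivalence}

This appendix justifies the reduction made in Subsection \ref{ss:Vorticity}. The computation is the usual one; compare \cite[Appendix A]{SW16}.

\begin{lem}[Equivalence]\label{lem:Equivalence}
Let $s\ge3$. The solutions of class $(s,\sigma,\lambda)$ are exactly the triples
\begin{equation}\label{e:Recover}
u=2\lambda+Uw,\qquad v=Vw,\qquad p=-2\int_0^{1/2}u^2\,da+\tilde p(t),
\end{equation}
where $w\in C([0,T];H^s_\sigma)\cap C^1([0,T];H^{s-1})$ solves $\dt w+u\,\dx w+v\,\da w=0$.
\end{lem}

\begin{proof}
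In the new variables, \eqref{e:AHEE} reads
\[
Q:=\dt u+u\,\dx u+v\,\da u=-\dx p,\qquad\da v=-\dx u,\qquad v|_{a=1/2}=0.
\]
The conditions $\da u=w$ and $\int_0^{1/2}u\,da=\lambda$ are equivalent to $u=2\lambda+Uw$. Given this, the last two equations are equivalent to $v=Vw$. By \eqref{e:BUniform}, the functions $u$, $\nabla u$, $\dt u$ and $v$ then belong to $C([0,T];C^1(\Ob))$. Using $\dx u+\da v=0$ and $v|_{\partial\Omega}=0$, we compute
\[
\da Q=\dt w+u\,\dx w+v\,\da w,\qquad\int_0^{1/2}Q\,da=\dx\int_0^{1/2}u^2\,da.
\]
So $Q=-\dx p(t,x)$ holds if and only if $\da Q=0$ and $p$ is as in \eqref{e:Recover}.
\end{proof}

\section{Two Anisotropic Inequalities}\label{app:Inequalities}

Here we prove \eqref{e:Anisotropic}. Let $I:=(0,\frac12)$. In one variable, $H^1$ embeds in the continuous functions, also for functions with values in a Hilbert space. Therefore
\[
\|fg\|_0\le\|f\|_{L^2(\T;L^\infty(I))}\|g\|_{L^\infty(\T;L^2(I))}\le C\|f\|_{L^2(\T;H^1(I))}\|g\|_{H^1(\T;L^2(I))},
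\]
which gives the first inequality. The second follows from the embeddings $H^1(\T;H^1(I))\subset C(\T;H^1(I))\subset C(\Ob)$, since $\|f\|_{H^1(\T;H^1(I))}\le\|f\|_{1,*}$.

\section{Regularity across the Axis}\label{app:Axis}

It remains to view the solution as a vector field in three dimensions.

\begin{proof}[Proof of Theorem \ref{thm:Main}(iii)]
Fix $t$. By \eqref{e:Recover} and \eqref{e:BUniform}, $u\in C^{s-1}(\Ob)$. Since $\da v=-\dx u$ and $v|_{a=0}=0$,
\[
\frac{u^r}r=\frac v{2a}=-\frac12\int_0^1\dx u(x,\theta a)\,d\theta=:h(x,a),
\]
and $h\in C^{s-2}(\Ob)$. In Cartesian coordinates,
\[
\vec u=\big(u(x,a),\ y\,h(x,a),\ z\,h(x,a)\big)\qquad\text{with }a=\tfrac12(y^2+z^2).
\]
This field is $C^{s-2}$ on the closed tube, because $a$ is a polynomial in $(y,z)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bre99}
Brenier, Yann.
\newblock Homogeneous hydrostatic flows with convex velocity profiles.
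\newblock {\em Nonlinearity}, 12 (1999), no. 3, 495--512.

\bibitem{HN16}
Han-Kwan, Daniel and Nguyen, Toan T.
\newblock Ill-posedness of the hydrostatic Euler and singular Vlasov equations.
\newblock {\em Arch. Ration. Mech. Anal.}, 221 (2016), no. 3, 1317--1344.

\bibitem{HL23}
Hu, Ruimeng and Lin, Quyuan.
\newblock Pathwise solutions for stochastic hydrostatic Euler equations under the local Rayleigh condition.
\newblock arXiv:2301.07810.

\bibitem{IPTT23}
Ifrim, Mihaela; Pineau, Ben; Tataru, Daniel and Taylor, Mitchell A.
\newblock Sharp Hadamard local well-posedness, enhanced uniqueness and pointwise continuation criterion for the incompressible free boundary Euler equations.
\newblock arXiv:2309.05625.

\bibitem{IT23}
Ifrim, Mihaela and Tataru, Daniel.
\newblock Local well-posedness for quasilinear problems: a primer.
\newblock {\em Bull. Amer. Math. Soc.}, 60 (2023), no. 2, 167--194. arXiv:2008.05684.

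\bibitem{KTVZ11}
Kukavica, Igor; Temam, Roger; Vicol, Vlad C. and Ziane, Mohammed.
\newblock Local existence and uniqueness for the hydrostatic Euler equations on a bounded domain.
\newblock {\em J. Differential Equations}, 250 (2011), no. 3, 1719--1746.

\bibitem{Lio96}
Lions, Pierre-Louis.
\newblock {\em Mathematical topics in fluid mechanics. Vol. 1. Incompressible models.}
\newblock Oxford University Press, New York, 1996.

\bibitem{LW09}
Liu, Jian-Guo and Wang, Wei-Cheng.
\newblock Characterization and regularity for axisymmetric solenoidal vector fields with application to Navier-Stokes equation.
\newblock {\em SIAM J. Math. Anal.}, 41 (2009), no. 5, 1825--1850.

\bibitem{MB02}
Majda, Andrew J. and Bertozzi, Andrea L.
\newblock {\em Vorticity and incompressible flow.}
\newblock Cambridge University Press, Cambridge, 2002.

\bibitem{MW12}
Masmoudi, Nader and Wong, Tak Kwong.
\newblock On the $H^s$ theory of hydrostatic Euler equations.
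\newblock {\em Arch. Ration. Mech. Anal.}, 204 (2012), no. 1, 231--271.

\bibitem{Ren09}
Renardy, Michael.
\newblock Ill-posedness of the hydrostatic Euler and Navier-Stokes equations.
\newblock {\em Arch. Ration. Mech. Anal.}, 194 (2009), no. 3, 877--886.

\bibitem{SW16}
Strain, Robert M. and Wong, Tak Kwong.
\newblock Axisymmetric flow of ideal fluid moving in a narrow domain: a study of the axisymmetric hydrostatic Euler equations.
\newblock {\em J. Differential Equations}, 260 (2016), no. 5, 4619--4656. arXiv:1505.06281.

\end{thebibliography}

\end{document}
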